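\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\bE{\mathbb{E}}
\def\bR{\mathbb{R}}
\def\e{\varepsilon}
\def\be{\boldsymbol{\varepsilon}}
\def\bd{\boldsymbol{\delta}}
\def\Tr{\mathrm{Tr}}

\begin{document}

\title{A short construction of the Stratonovich solution\\ of the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Balan's theorem on the Stratonovich solution of the wave equation in dimension $d\leq 2$ with a time-independent multiplicative Gaussian noise. The mollified solutions converge in all moments, the limit is a series of multiple Stratonovich integrals given by the Hu--Meyer formula, and this limit solves the equation. All three assertions come from one inequality, which is proved by integrating a non-negative function one variable at a time. Only Dalang's condition is needed.
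\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the following wave equation with a random potential, in dimension $d \in \{1,2\}$:
\begin{equation}
\label{wave}
\begin{cases}
\dfrac{\partial^2 v}{\partial t^2}(t,x)=\Delta v(t,x)+v(t,x)\dot{W}(x), & t>0,\ x\in\bR^d,\\[2mm]
v(0,x)=1,\quad \dfrac{\partial v}{\partial t}(0,x)=0, & x\in\bR^d.
\end{cases}
\end{equation}
Here $W$ is an isonormal Gaussian process over the completion $\cH$ of $C_c^{\infty}(\bR^d)$ for the inner product
\[
\langle\varphi,\psi\rangle_{\cH}=\int_{\bR^d}\int_{\bR^d}\varphi(x)\psi(y)\gamma(x-y)dxdy.
\]
The function $\gamma:\bR^d\to[0,\infty]$ is even, locally integrable and non-negative-definite. Thus $\gamma=\cF\mu$ for a tempered measure $\mu$, where $\cF\varphi(\xi)=\int e^{-i\xi\cdot x}\varphi(x)dx$.

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $I_m$ for the multiple Wiener integral of order $m$, with $I_0$ the identity on $\cH^{\otimes 0}=\bR$. The only non-elementary result that we use is hypercontractivity (Theorem 5.10 of \cite{janson}): for $p\geq 2$ and $A\in\cH^{\otimes m}$,
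\begin{equation}
\label{hyper}
\|I_m(A)\|_p\leq (p-1)^{m/2}\|I_m(A)\|_2\leq (pm)^{m/2}\|A\|_{\cH^{\otimes m}}.
\end{equation}

The wave kernel $G(t,x)$ vanishes for $|x|\geq t$. For $|x|<t$, it equals $1/2$ if $d=1$ and $(2\pi)^{-1}(t^2-|x|^2)^{-1/2}$ if $d=2$. It satisfies
\[
\int_{\bR^d}G(t,x)dx=t,\qquad \cF G(t,\cdot)(\xi)=\frac{\sin(t|\xi|)}{|\xi|}.
\]

Let $p_{\e}(x)=(2\pi\e)^{-d/2}e^{-|x|^2/(2\e)}$, and let $\dot{W}^{\e}$ be a measurable version of $x\mapsto W(p_{\e}(x-\cdot))$. Stratonovich integrals are the following limits in probability, when they exist:
\begin{align*}
\int_{\bR^d}\Phi(y)W^{\circ}(dy)&=\lim_{\e\downarrow 0}\int_{\bR^d}\Phi(y)\dot{W}^{\e}(y)dy,\\
I_n^{\circ}(f)&=\lim_{\e\downarrow 0}\int_{(\bR^d)^n}f({\bf x})\prod_{i=1}^n\dot{W}^{\e}(x_i)d{\bf x}.
\end{align*}

\begin{definition}
\label{def-sol}
{\rm A measurable random field $v$ is a {\bf Stratonovich solution} of \eqref{wave} if, for each $t>0$ and $x\in\bR^d$, almost surely,
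\begin{equation}
\label{mild}
v(t,x)=1+\int_0^t\left(\int_{\bR^d}G(t-s,x-y)v(s,y)W^{\circ}(dy)\right)ds.
\end{equation}}
\end{definition}

The mollified equation is
\begin{equation}
\label{mild-e}
v^{\e}(t,x)=1+\int_0^t\int_{\bR^d}G(t-s,x-y)v^{\e}(s,y)\dot{W}^{\e}(y)dyds.
\end{equation}
Iterating it produces the kernels $f_0=1$ and
\[
f_n(x_1,\ldots,x_n,x;t)=\int_{0<t_1<\cdots<t_n<t}\prod_{i=1}^nG(t_{i+1}-t_i,x_{i+1}-x_i)d{\bf t},
\]
where $(t_{n+1},x_{n+1})=(t,x)$. As we check below, its solution is
\begin{equation}
\label{series-e}
v^{\e}=1+\sum_{n\geq 1}H_n^{\e},\qquad
H_n^{\e}(t,x)=\int_{(\bR^d)^n}f_n({\bf x},x;t)\prod_{i=1}^n\dot{W}^{\e}(x_i)d{\bf x}.
\end{equation}

Balan \cite{balan} let $\e\downarrow 0$ in \eqref{series-e} and obtained a Stratonovich solution under the condition
\begin{equation}
\label{C}
\int_{\bR^d}(1+|\xi|^2)^{-1/2}\mu(d\xi)<\infty,
\tag{C}
\end{equation}
with regularity hypotheses on $\gamma$ and $\mu$ (Assumption A there). Her proof estimates the Fourier transform of each term in the Hu--Meyer formula \cite{hu-meyer}. A second series of estimates is then needed to verify the equation.

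Chen and Hu \cite{chen-hu} showed, for $d\leq 3$, that the optimal hypothesis is {\em Dalang's condition}
\begin{equation}
\label{D}
\int_{\bR^d}(1+|\xi|^2)^{-1}\mu(d\xi)<\infty.
\tag{D}
\end{equation}
They express Laplace transforms in $t$ of the moments through Brownian intersection local times, bound the moments of these local times, and then return to fixed $t$. Guo, Song and Wu \cite{GSW} extended this approach to fractional equations. Time-dependent noise is treated by pathwise methods in \cite{CDST}, and by estimates for Wick pairings in \cite{xchen} and in the monograph \cite{lchen}.

The proof given here stays in physical space and at fixed time. We dominate $f_n$ pointwise by a product of resolvent kernels. In a second moment, the two copies of $f_n$ join into a single chain of $2n$ points, which can be integrated starting from one end (Lemma \ref{chain}). This bounds the integral associated with any pairing by a product of norms of the covariances. Since $p_{\e}*\gamma\to\gamma$ in the same norm (Lemma \ref{kato}), the one inequality gives both the summability in $n$ and the convergence in $\e$. It also applies before the integration in $s$, so \eqref{mild} needs no further estimate. No Fourier transform of a multiple kernel, Brownian representation, local time or Laplace inversion is involved.

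Several ingredients have earlier sources. The resolvent kernel and the use of a separate mollification parameter for each variable are taken from \cite{chen-hu}. Our norm is a localized Kato norm, and Lemma \ref{kato}(b) is a form of the approximation property of the Kato class \cite{AS}. Lemma \ref{kato}(a) is the counterpart in physical space of Lemma 4.1 of \cite{balan-song}. Successive integration against such a norm goes back to Khas'minskii \cite{khas}. The closest relatives of Lemma \ref{chain} that we know are the frequency-by-frequency estimate in \cite{balan} and X. Chen's bound in Section 3 of \cite{xchen}, which treats two chains by means of three norms. We have not compared our lemmas in detail with the estimates in \cite{lchen}.

\medskip

To state the result, let $\cP_n$ be the set of families $\sigma$ of disjoint pairs in $\{1,\ldots,n\}$, the empty family included. Let $J=J(\sigma)$ be the set of indices that $\sigma$ leaves unpaired. For measurable $f\geq 0$, put
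\[
\Tr_{\sigma}f\big((x_j)_{j\in J}\big)=\int f(x_1,\ldots,x_n)\prod_{\{i,j\}\in\sigma}\gamma(x_i-x_j)\prod_{j\notin J}dx_j.
\]

\begin{theorem}
\label{main}
Suppose that \eqref{D} holds. Let $T>0$ and $p\geq 2$.

{\rm (a)} For all $n\geq 1$, $t\geq 0$ and $x\in\bR^d$, the integral $H_n(t,x)=I_n^{\circ}(f_n(\cdot,x;t))$ exists, each $\Tr_{\sigma}f_n(\cdot,x;t)$ belongs to $\cH^{\otimes|J|}$, and
\begin{equation}
\label{HM}
H_n(t,x)=\sum_{\sigma\in\cP_n}I_{|J|}\big(\Tr_{\sigma}f_n(\cdot,x;t)\big).
\end{equation}

{\rm (b)} The series $v=1+\sum_{n\geq 1}H_n$ converges in $L^p(\Omega)$, uniformly on $[0,T]\times\bR^d$, and
\[
\lim_{\e\downarrow 0}\sup_{(t,x)\in[0,T]\times\bR^d}\bE|v^{\e}(t,x)-v(t,x)|^p=0.
\]

{\rm (c)} The field $v$ is a Stratonovich solution of \eqref{wave}. The inner integral in \eqref{mild} exists for every $s\in[0,t)$, and the limit defining it holds in $L^2(\Omega)$, uniformly in $s$.
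\end{theorem}

Since \eqref{C} implies \eqref{D}, this contains Theorem 1.2 of \cite{balan} (in the numbering of the arXiv version), and Assumption A is not needed. The summands in \eqref{HM} are the variables $H_{n,k,J,I_1,\ldots,I_k}$ of \cite{balan}, with $\sigma=\{I_1,\ldots,I_k\}$; the traces are the kernels denoted there by $A_{n,k,J,I_1,\ldots,I_k}$. By the uniformity in (c), the limit in $\e$ may also be taken outside the $ds$ integral, which is the form of \eqref{mild} verified in \cite{balan}. Existence under \eqref{D} is due to \cite{chen-hu}; our contribution is the proof.

Section \ref{section-est} contains the two lemmas, and Section \ref{section-proof} derives Theorem \ref{main} from them. Two standard facts about $\cH$ and $W$ are proved in the appendix. From now on, \eqref{D} holds, and $p\geq 2$ and $T$ are fixed. We may assume that $T\geq 1$.

\section{Estimates for the mollified noise}
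\label{section-est}

This section is deterministic. For $\lambda>0$, define
\[
g_{\lambda}(x)=\int_0^{\infty}e^{-\lambda r}G(r,x)dr,\qquad
D(\lambda)=\int_{\bR^d}\frac{\mu(d\xi)}{\lambda^2+|\xi|^2}.
\]
The function $g_{\lambda}$ is even and non-negative, with $\cF g_{\lambda}(\xi)=(\lambda^2+|\xi|^2)^{-1}$ and $\int g_{\lambda}=\lambda^{-2}$. By \eqref{D} and dominated convergence, $D(\lambda)\to 0$ as $\lambda\to\infty$. For a measurable function $\phi$ on $\bR^d$, set
\[
[\phi]_{\lambda}=\sup_{z\in\bR^d}\int_{|y|\leq 2T}g_{\lambda}(y-z)|\phi(y)|dy.
\]

\subsection{The covariance}

Put $\gamma_0=\gamma$ and, for $\e>0$,
\[
\gamma_{\e}(y)=(p_{\e}*\gamma)(y)=\int_{\bR^d}e^{-i\xi\cdot y}e^{-\e|\xi|^2/2}\mu(d\xi).
\]
Then $\gamma_{\e}\geq 0$ and $\bE[\dot{W}^{\e}(x)\dot{W}^{\delta}(y)]=\gamma_{\e+\delta}(x-y)$. Since $\gamma(y)dy$ is a tempered measure, $\gamma_{\e}\to\gamma$ in $L^1_{\rm loc}(\bR^d)$ as $\e\downarrow 0$.

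\begin{lemma}
\label{kato}
{\rm (a)} $[\gamma_{\e}]_{\lambda}\leq D(\lambda)$ for all $\e\geq 0$ and $\lambda>0$.

{\rm (b)} $[\gamma_{\e}-\gamma]_1\to 0$ as $\e\downarrow 0$.
\end{lemma}

\begin{proof}
(a) For $\e>0$, Fubini's theorem gives
\[
\int_{\bR^d}g_{\lambda}(y-z)\gamma_{\e}(y)dy=\int_{\bR^d}\frac{e^{-i\xi\cdot z}e^{-\e|\xi|^2/2}}{\lambda^2+|\xi|^2}\mu(d\xi)\leq D(\lambda).
\]
For $\e=0$, apply Fatou's lemma along a sequence for which $\gamma_{\e}\to\gamma$ a.e.

(b) The Fourier transform of $g_1-g_{\lambda}$ is $O((1+|\xi|)^{-4})$, hence integrable. So $g_1\leq g_{\lambda}+M_{\lambda}$ a.e., for some constant $M_{\lambda}$. By (a),
\[
[\gamma_{\e}-\gamma]_1\leq 2D(\lambda)+M_{\lambda}\int_{|y|\leq 2T}|\gamma_{\e}(y)-\gamma(y)|dy.
\]
Let $\e\downarrow 0$, and then $\lambda\to\infty$.
\end{proof}

\subsection{Integrals associated with a pairing}

We need two pointwise bounds. The first is
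\begin{equation}
\label{dom-f}
f_n(x_1,\ldots,x_n,x_{n+1};t)\leq e^{\lambda t}\prod_{i=1}^ng_{\lambda}(x_{i+1}-x_i).
\end{equation}
To get it, use the variables $r_i=t_{i+1}-t_i$ in the definition of $f_n$, and bound the indicator of $\{\sum r_i<t\}$ by $e^{\lambda(t-\sum r_i)}$. The second is
\begin{equation}
\label{dom-G}
G(r,\cdot)*G(r',\cdot)=\frac12\int_{|r-r'|}^{r+r'}G(u,\cdot)du\leq e^{\lambda(r+r')}g_{\lambda}\quad\mbox{a.e.}
\end{equation}
The equality follows by taking Fourier transforms, because $2\sin a\sin b=\cos(a-b)-\cos(a+b)$.

For $n\geq 1$ and $0\leq s<t$, let
\[
k_n^s(x_1,\ldots,x_n,x;t)=G(t-s,x-x_n)f_{n-1}(x_1,\ldots,x_{n-1},x_n;s),
\]
so that $f_n=\int_0^tk_n^s\,ds$. Denote by $\cK_n$ the collection of all functions $f_n(\cdot,x;t)$ and $k_n^s(\cdot,x;t)$ with $t\leq T$ and $x\in\bR^d$. Each of them is non-negative and integrable, and vanishes unless $|x_i-x|\leq T$ for all $i$.

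\begin{lemma}
\label{chain}
Let $k\in\cK_n$ and $\lambda>0$. Let $\pi$ be a partition of $\{1,\ldots,2n\}$ into pairs $(i,j)$ with $i<j$, and let $\phi_{ij}\geq 0$ be measurable. Then
\begin{multline*}
\int_{(\bR^d)^{2n}}k(z_1,\ldots,z_n)\,k(z_{2n},\ldots,z_{n+1})\prod_{(i,j)\in\pi}\phi_{ij}(z_j-z_i)d{\bf z}\\
\leq T^2e^{2\lambda T}\lambda^{2-2n}\prod_{(i,j)\in\pi}[\phi_{ij}]_{\lambda}.
\end{multline*}
\end{lemma}

\begin{proof}
The integrand vanishes unless all $|z_j-z_i|\leq 2T$, so we may assume that $\phi_{ij}(y)=0$ for $|y|>2T$. Since $f_n=\int_0^tk_n^sds$ and $T\geq 1$, it suffices to prove the bound without the factor $T^2$ when the two copies of $k$ are replaced by $k_n^s(\cdot,x;t)$ and $k_n^{s'}(\cdot,x;t)$.

Take as new variables $z_n$ and the increments $u_j=z_j-z_{j-1}$, $2\leq j\leq 2n$. By \eqref{dom-f}, the product of the two factors $f_{n-1}$ is at most $e^{\lambda(s+s')}\prod_{j\neq n+1}g_{\lambda}(u_j)$. The variable $z_n$ then occurs only in
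\[
G(t-s,x-z_n)\,G(t-s',x-z_n-u_{n+1}).
\]
By \eqref{dom-G}, the $dz_n$ integral of this is at most $e^{\lambda(2t-s-s')}g_{\lambda}(u_{n+1})$. The whole integral is therefore at most
\[
e^{2\lambda T}\int\prod_{j=2}^{2n}g_{\lambda}(u_j)\prod_{(i,j)\in\pi}\phi_{ij}(u_{i+1}+\cdots+u_j)\,du_2\ldots du_{2n}.
\]

Integrate in the order $u_{2n},u_{2n-1},\ldots,u_2$. When $u_j$ is reached, every factor $\phi$ whose larger index exceeds $j$ has already been removed. If $j$ is the larger element of its pair $(i,j)$, the $du_j$ integral has the form $\int g_{\lambda}(u)\phi_{ij}(z+u)du$, and is at most $[\phi_{ij}]_{\lambda}$. Otherwise it is $\int g_{\lambda}=\lambda^{-2}$. The second case occurs $n-1$ times, since there are $n$ smaller elements and the index $1$ is one of them.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{section-proof}

We first treat all the kernels in $\cK_n$ together. Parts (a) and (b) will follow by taking $k=f_n$, and part (c) by taking $k=k_n^s$.

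\subsection{Multiple Stratonovich integrals}

For $k\in\cK_n$ and $\be=(\e_1,\ldots,\e_n)\in(0,\infty)^n$, put
\[
S_{\be}(k)=\int_{(\bR^d)^n}k({\bf x})\prod_{i=1}^n\dot{W}^{\e_i}(x_i)d{\bf x},\qquad
S_{\bf 0}(k)=\sum_{\sigma\in\cP_n}I_{|J|}(\Tr_{\sigma}k).
\]

\begin{proposition}
\label{prop}
For $k\in\cK_n$ and $\sigma\in\cP_n$, we have $\Tr_{\sigma}k\in\cH^{\otimes|J|}$. For all $\be\in(0,\infty)^n\cup\{{\bf 0}\}$,
\begin{equation}
\label{bound}
\sup_{k\in\cK_n}\|S_{\be}(k)\|_p\leq a_n:=T\sqrt{n}\,e^{T\sqrt{n}}\big(4pD(\sqrt{n})\big)^{n/2}.
\end{equation}
Moreover,
\begin{equation}
\label{conv}
\lim_{\be\to{\bf 0}}\sup_{k\in\cK_n}\|S_{\be}(k)-S_{\bf 0}(k)\|_p=0.
\end{equation}
\end{proposition}

\begin{proof}
{\em Step 1. The kernels.} Let $A_{\sigma}^{\bf 0}=\Tr_{\sigma}k$ and, for $\be\in(0,\infty)^n$,
\[
A_{\sigma}^{\be}=\int_{(\bR^d)^n}k({\bf x})\prod_{\{i,j\}\in\sigma}\gamma_{\e_i+\e_j}(x_i-x_j)\bigotimes_{j\in J}p_{\e_j}(x_j-\cdot)\,d{\bf x}.
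\]
Let $\cE$ be the integral form of the inner product of $\cH^{\otimes|J|}$ (see Lemma \ref{energy}). For $\be,\bd\in(0,\infty)^n\cup\{{\bf 0}\}$, Tonelli's theorem shows that $Q(\be,\bd):=\cE(A_{\sigma}^{\be},A_{\sigma}^{\bd})$ equals
\begin{multline*}
\int\!\!\int k({\bf x})k({\bf y})\prod_{\{i,j\}\in\sigma}\gamma_{\e_i+\e_j}(x_i-x_j)\gamma_{\delta_i+\delta_j}(y_i-y_j)\\
\times\prod_{j\in J}\gamma_{\e_j+\delta_j}(x_j-y_j)\,d{\bf x}d{\bf y}.
\end{multline*}
There are $n$ covariance factors, all of them even functions, and each of the $2n$ variables occurs in exactly one. Lemma \ref{chain} thus applies with ${\bf z}=(x_1,\ldots,x_n,y_n,\ldots,y_1)$. Together with Lemma \ref{kato}(a), it gives
\begin{equation}
\label{Q-bound}
Q(\be,\be)\leq T^2e^{2\lambda T}\lambda^{2-2n}D(\lambda)^n\qquad\mbox{for every }\lambda>0.
\end{equation}
By Lemma \ref{energy}, $A_{\sigma}^{\be}\in\cH^{\otimes|J|}$, and $Q(\be,\bd)$ is the inner product of $A_{\sigma}^{\be}$ and $A_{\sigma}^{\bd}$.

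Now replace the $n$ covariance factors by $\gamma$, one at a time. Lemma \ref{chain} with $\lambda=1$ bounds each of the $n$ errors, so
\[
|Q(\be,\bd)-Q({\bf 0},{\bf 0})|\leq nT^2e^{2T}D(1)^{n-1}\sup_{0\leq\eta\leq 2\rho}[\gamma_{\eta}-\gamma]_1,
\]
where $\rho$ is the largest coordinate of $\be$ and $\bd$. By Lemma \ref{kato}(b), as $\be\to{\bf 0}$,
\begin{equation}
\label{Q-conv}
\|A_{\sigma}^{\be}-A_{\sigma}^{\bf 0}\|_{\cH^{\otimes|J|}}^2=Q(\be,\be)-2Q(\be,{\bf 0})+Q({\bf 0},{\bf 0})\to 0,
\end{equation}
uniformly in $k\in\cK_n$.

\medskip

{\em Step 2. The random variables.} For $\be\in(0,\infty)^n$, apply Lemma \ref{wick} with $h_i=p_{\e_i}(x_i-\cdot)$, and integrate against $k({\bf x})d{\bf x}$. The integral defining $A_{\sigma}^{\be}$ is also a Bochner integral of a bounded continuous $\cH^{\otimes|J|}$-valued map against this finite measure, so it commutes with $I_{|J|}$. Hence
\[
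S_{\be}(k)=\sum_{\sigma\in\cP_n}I_{|J|}(A_{\sigma}^{\be}).
\]
For $\be={\bf 0}$, this holds by definition.

The number of $\sigma\in\cP_n$ with $\ell$ pairs is $\binom{n}{2\ell}(2\ell-1)!!\leq\binom{n}{2\ell}n^{\ell}$. By \eqref{hyper}, for any elements $B_{\sigma}\in\cH^{\otimes|J|}$,
\begin{align*}
\Big\|\sum_{\sigma\in\cP_n}I_{|J|}(B_{\sigma})\Big\|_p&\leq\sum_{\ell\leq n/2}\binom{n}{2\ell}n^{\ell}(pn)^{n/2-\ell}\max_{\sigma}\|B_{\sigma}\|_{\cH^{\otimes|J|}}\\
&\leq(4pn)^{n/2}\max_{\sigma}\|B_{\sigma}\|_{\cH^{\otimes|J|}}.
\end{align*}
Taking $B_{\sigma}=A_{\sigma}^{\be}$ and using \eqref{Q-bound} with $\lambda=\sqrt{n}$ gives \eqref{bound}. Taking $B_{\sigma}=A_{\sigma}^{\be}-A_{\sigma}^{\bf 0}$ and using \eqref{Q-conv} gives \eqref{conv}.
\end{proof}

\subsection{Convergence of the series}

Since $D(\sqrt{n})\to 0$, we have $a_n^{1/n}\to 0$, and so $\sum_na_n<\infty$.

Note that $H_n^{\e}(t,x)=S_{(\e,\ldots,\e)}(f_n(\cdot,x;t))$. By \eqref{conv}, this converges to $S_{\bf 0}(f_n(\cdot,x;t))$, which is the right-hand side of \eqref{HM}. This proves (a).

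By \eqref{bound}, the series defining $v^{\e}$ and $v$ converge in $L^p(\Omega)$, uniformly on $[0,T]\times\bR^d$. With suprema taken over this set,
\[
\sup\|v^{\e}-v\|_p\leq\sum_{n\geq 1}\sup\|H_n^{\e}-H_n\|_p.
\]
Each term tends to $0$ by \eqref{conv} and is at most $2a_n$. Dominated convergence gives (b).

A uniform limit in $L^2(\Omega)$ of jointly measurable fields has a jointly measurable version: take the upper limit along a subsequence with summable errors. We use such versions for $v^{\e}$, for $v$, and for the process $Y$ below.

\subsection{Final step: the integral equation}

Fix $0<t\leq T$ and $x\in\bR^d$, and abbreviate $k_n^s=k_n^s(\cdot,x;t)$. For a measurable random field $F$ and $s\in[0,t)$, let
\[
R_{\e}F(s)=\int_{\bR^d}G(t-s,x-y)F(s,y)\dot{W}^{\e}(y)dy.
\]
The inequalities of Minkowski and H\"older give
\begin{equation}
\label{R-cont}
\sup_{s<t}\|R_{\e}F(s)\|_2\leq T\|\dot{W}^{\e}(0)\|_4\sup_{[0,T]\times\bR^d}\|F\|_4.
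\end{equation}
By Fubini's theorem, $R_{\e}H_{n-1}^{\delta}(s)=S_{(\delta,\ldots,\delta,\e)}(k_n^s)$ for $n\geq 1$, where $H_0^{\delta}=1$. The series for $v^{\delta}$ converges uniformly in $L^4(\Omega)$, so \eqref{R-cont} allows us to sum over $n$:
\begin{equation}
\label{R-series}
R_{\e}v^{\delta}(s)=\sum_{n\geq 1}S_{(\delta,\ldots,\delta,\e)}(k_n^s).
\end{equation}
By \eqref{bound}, this series converges in $L^2(\Omega)$, uniformly in $s$. Setting $\delta=\e$ and integrating over $s$, we find that
\begin{equation}
\label{diag}
\int_0^tR_{\e}v^{\e}(s)ds=\sum_{n\geq 1}H_n^{\e}(t,x)=v^{\e}(t,x)-1.
\end{equation}
This confirms that $v^{\e}$ solves \eqref{mild-e}.

Put $Y(s)=\sum_{n\geq 1}S_{\bf 0}(k_n^s)$. By \eqref{R-series}, Proposition \ref{prop} and dominated convergence for series,
\begin{equation}
\label{joint}
\lim_{(\e,\delta)\to(0,0)}\ \sup_{s<t}\|R_{\e}v^{\delta}(s)-Y(s)\|_2=0.
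\end{equation}
We evaluate this joint limit in two ways.

First let $\delta\downarrow 0$ with $\e$ fixed. By \eqref{R-cont} and part (b) with $p=4$, $R_{\e}v^{\delta}(s)\to R_{\e}v(s)$ in $L^2(\Omega)$, uniformly in $s$. So \eqref{joint} implies that $\sup_{s<t}\|R_{\e}v(s)-Y(s)\|_2\to 0$ as $\e\downarrow 0$. In other words,
\[
\int_{\bR^d}G(t-s,x-y)v(s,y)W^{\circ}(dy)=Y(s)\qquad\mbox{for every }s\in[0,t).
\]

Next take $\delta=\e$. By \eqref{joint} and part (b), letting $\e\downarrow 0$ in \eqref{diag} gives $\int_0^tY(s)ds=v(t,x)-1$ almost surely. This is \eqref{mild}, and Theorem \ref{main} is proved. \qed

\begin{remark}
{\rm The field $v^{\e}$ is the only solution of \eqref{mild-e} that is bounded in $L^2(\Omega)$ on each set $[0,T]\times\bR^d$. Indeed, let $w$ be the difference of two such solutions. Iterating the equation $n$ times and using H\"older's inequality, we get
\[
\bE|w(t,x)|\leq\sup_{[0,t]\times\bR^d}\|w\|_2\ \big(n\gamma_{2\e}(0)\big)^{n/2}\frac{t^{2n}}{(2n)!},
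\]
which tends to $0$ as $n\to\infty$.}
\end{remark}

\appendix

\section{Two standard facts}

The first fact explains how non-negative functions are regarded as elements of $\cH^{\otimes m}$.

\begin{lemma}
\label{energy}
For measurable $A,B:(\bR^d)^m\to[0,\infty]$, let
\[
\cE(A,B)=\int\!\!\int A({\bf x})B({\bf y})\prod_{j=1}^m\gamma(x_j-y_j)d{\bf x}d{\bf y}.
\]
If $\cE(A,A)$ and $\cE(B,B)$ are finite, then $A,B\in\cH^{\otimes m}$ and $\langle A,B\rangle_{\cH^{\otimes m}}=\cE(A,B)$.
\end{lemma}

\begin{proof}
For test functions, this is the definition of the inner product. Since $\gamma$ is locally integrable, mollification and dominated convergence extend it to bounded functions with compact support. In general, let $A_R=(A\wedge R)1_{\{|{\bf x}|\leq R\}}$. By monotone convergence, $\cE(A_R,A_{R'})\to\cE(A,A)$ as $R,R'\to\infty$. Hence $(A_R)$ is Cauchy in $\cH^{\otimes m}$, and $A$ is identified with its limit. Finally, $\cE(A_R,B_R)\to\cE(A,B)$, again by monotone convergence.
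\end{proof}

The second fact is Wick's product formula (see Chapter 3 of \cite{janson}).

\begin{lemma}
\label{wick}
For $h_1,\ldots,h_n\in\cH$,
\[
\prod_{i=1}^nW(h_i)=\sum_{\sigma\in\cP_n}\prod_{\{i,j\}\in\sigma}\langle h_i,h_j\rangle_{\cH}\ I_{|J|}\Big(\bigotimes_{j\in J}h_j\Big).
\]
\end{lemma}

\begin{proof}
Both sides are symmetric and multilinear. By polarization, we may assume that all the $h_i$ equal one unit vector $h$. Then $I_m(h^{\otimes m})={\rm He}_m(W(h))$, where ${\rm He}_m$ is the monic Hermite polynomial of degree $m$. The claim becomes the classical identity $u^n=\sum_{\ell\leq n/2}\binom{n}{2\ell}(2\ell-1)!!\,{\rm He}_{n-2\ell}(u)$.
\end{proof}

\end{document}
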